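\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\triv}{\left\lfloor\frac{n}{k}\right\rfloor}

\begin{document}

\title[Clique number of xor-squares of Kneser graphs]
{Clique number of xor-squares of Kneser graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(k)$ be the largest amount, over all $n$, by which the clique number of the xor-square of the Kneser graph $KG(n,k)$ exceeds $\lfloor n/k\rfloor$.
F\"uredi, Imolay, and Schweitzer proved that $\frac k2\binom{2k}{k}-k\leq c(k)\leq (1+o(1))k\binom{2k}{k}$.

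We give a short, self-contained proof of their theorem. The upper bound comes from selecting at most $k$ vertices of a clique by a random ordering.
The same selection shows that $c(k)=\frac k2\binom{2k}{k}$ for every $k\geq 29$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser graphs and the xor-product}
The vertices of the Kneser graph $KG(n,k)$ are the $k$-subsets of an $n$-set, and its edges join disjoint sets.
The {\em xor-product} $G\cdot H$ of two graphs is defined on $V(G)\times V(H)$ by joining $(g,h)$ to $(g',h')$ when exactly one of $gg'\in E(G)$ and $hh'\in E(H)$ holds.
This product was used by Thomason~\cite{Thomason} in Ramsey theory and by Alon and Lubetzky~\cite{AL} in coding theory.

Write $f_2(n,k)$ for the clique number of $KG(n,k)\cdot KG(n,k)$.
Keeping one coordinate fixed shows that $f_2(n,k)\geq\lfloor n/k\rfloor$.
Imolay, Kocsis, and Schweitzer~\cite{IKS}, working on a question of Katona, proved that
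$$c(k):=\sup_{n\geq k}\left\{f_2(n,k)-\triv\right\}$$
is finite. Its order of magnitude is given by the main theorem of~\cite{FIS}.

\begin{Th}[F\"uredi, Imolay, and Schweitzer]\label{th_main}
If $k\geq 1$ and $n\geq\frac12\left(\binom{2k}{k}-2\right)k^2$, then
\begin{equation}\label{eq_lower}
f_2(n,k)\geq\triv+\frac k2\binom{2k}{k}-k.
\end{equation}
Moreover,
\begin{equation}\label{eq_upper}
c(k)\leq(1+o(1))\,k\binom{2k}{k}\qquad\text{as }k\to\infty.
\end{equation}
\end{Th}

Section~\ref{sec_main} contains a complete proof of Theorem~\ref{th_main}.
The construction for~\eqref{eq_lower} is the one in~\cite{FIS}, and the new part is the proof of~\eqref{eq_upper}.
In~\cite{FIS}, the only earlier proof we know of, a clique is decomposed by repeated deletions around points of maximum degree. The deleted parts are then bounded by a weighted inequality for cross intersecting matchings, which is obtained from an inclusion-exclusion with six cases.
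We need neither the decomposition nor the inequality. Instead, we observe that an ordering of one base set singles out at most $k$ members of the clique, and we apply one union bound.

The argument also closes the gap of a factor $2$ in Theorem~\ref{th_main}. This is done in Section~\ref{sec_exact}, which is not needed for Theorem~\ref{th_main}.

\begin{Th}\label{th_exact}
For all $k\geq 29$ we have $c(k)=\frac k2\binom{2k}{k}$.
\end{Th}

\subsection{Set pairs and random orderings}
Counting the orderings in which one set precedes another is Katona's method~\cite{Katona} for the set-pair theorem of Bollob\'as~\cite{Bollobas}.
Patk\'os~\cite{Patkos} applied it to triples of disjoint sets, and it is applied to larger matchings in~\cite{FIS}. The correction term $1/\binom{3k}{k}$ that we use appears in both papers.
We combine this method with the selection of local minima, familiar from the probabilistic proof of Tur\'an's theorem, see Alon and Spencer~\cite{AS}.
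Setting aside the members that meet all others in the same base set is an idea from~\cite{IKS}, and our Lemma~\ref{le_degree} is a variant of the degree lemma of~\cite{FIS}.

\subsection{Semi-intersecting families}
We use the language of~\cite{FIS,IKS}. Let $A$ and $B$ be disjoint $n$-sets, and for $S\subseteq A\cup B$ put $S_A:=S\cap A$ and $S_B:=S\cap B$.

\begin{Def}
A family $\cS$ of subsets of $A\cup B$ is {\em semi-intersecting} if
\begin{itemize}
\item $|S_A|=|S_B|=k$ for every $S\in\cS$, and
\item any two distinct members of $\cS$ meet in exactly one of $A$ and $B$.
\end{itemize}
Two distinct members are {\em neighbors} if they are disjoint in $A$ or, equivalently, meet in $B$.
\end{Def}

The map $S\mapsto(S_A,S_B)$ identifies these families with the cliques of the xor-square, so $f_2(n,k)$ is the largest possible value of $|\cS|$.

\section{The order of magnitude of $c(k)$}\label{sec_main}

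\subsection{Lower bound construction}\label{ss_lower}
We recall the construction from~\cite{FIS}.

\begin{proof}[Proof of~\eqref{eq_lower}]
For $k=1$ this is the trivial bound, so let $k\geq2$. Put $m:=\frac12\binom{2k}{k}$. Then $n\geq(m-1)k^2\geq 2k$.
Fix a $2k$-subset of $A$, and let $\{H_i,G_i\}$, $1\leq i\leq m$, be its partitions into two $k$-sets.
Take $\lfloor n/k\rfloor$ pairwise disjoint $k$-subsets of $B$, called {\em rows}, and stack $(m-1)k$ of them into $m-1$ squares of size $k\times k$.
Extend each row of the $i$th square by $H_i$, each column of the $i$th square by $G_i$, and each leftover row by $H_m$.

Two of the resulting sets are disjoint in $A$ exactly when they come from a row and a column of the same square, and this is also exactly when they meet in $B$.
So the $\lfloor n/k\rfloor$ rows and $(m-1)k$ columns give a semi-intersecting family of the required size.
\end{proof}

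\subsection{Neighbors and leaders}
Let $\cS$ be a non-empty semi-intersecting family. Both lemmas below use the fact that a $k$-set meets at most $k$ pairwise disjoint sets.

\begin{Lemma}\label{le_degree}
After exchanging $A$ and $B$ if necessary, no $2k+1$ members of $\cS$ are pairwise disjoint in $A$. Consequently, every member has fewer than $2k^2$ neighbors.
\end{Lemma}

\begin{proof}
Otherwise there are $\cP,\cQ\subseteq\cS$, both of size $2k+1$, with $\cP$ pairwise disjoint in $A$ and $\cQ$ pairwise disjoint in $B$.
Each $Q\in\cQ$ meets at most $k$ members of $\cP$ in $A$, and each $P\in\cP$ meets at most $k$ members of $\cQ$ in $B$.
But every $P$ meets every $Q$, so $(2k+1)^2\leq 2k(2k+1)$, a contradiction.

The members containing a given point of $B$ are pairwise disjoint in $A$, so there are at most $2k$ of them. Hence a member has at most $k(2k-1)$ neighbors.
\end{proof}

We name the base sets as in Lemma~\ref{le_degree}. Given a linear ordering of $A$, write $X<Y$ if $\max X<\min Y$. Call $S\in\cS$ a {\em leader} if
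\begin{itemize}
\item[(i)] $S_A<T_A$ for some $T\in\cS$, and
\item[(ii)] $\max S_A<\max U_A$ for every neighbor $U$ of $S$.
\end{itemize}

\begin{Lemma}\label{le_leader}
For every ordering of $A$ there are at most $k$ leaders.
\end{Lemma}

\begin{proof}
By (ii) no two leaders are neighbors, so the leaders are pairwise disjoint in $B$.
Choose $Z\in\cS$ with $\min Z_A$ as large as possible. By (i) every leader $S$ satisfies $S_A<Z_A$, so it is a neighbor of $Z$ and meets the $k$-set $Z_B$.
\end{proof}

\subsection{Proof of the upper bound~\eqref{eq_upper}}\label{ss_upper}
Order $A$ uniformly at random. Put $p:=1/\binom{2k}{k}$ and $q:=1/\binom{3k}{k}$, and note that
\begin{equation}\label{eq_ratio}
\frac qp=\prod_{i=1}^k\frac{k+i}{2k+i}\leq\left(\frac23\right)^k.
\end{equation}

Let $S$ and $T$ be neighbors. The event $S_A<T_A$ has probability $p$.
If it occurs and $S$ is not a leader, then (ii) fails for some neighbor $U$ of $S$, and therefore $S_A\cup U_A<T_A$.
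For a given $U$ this is possible only if $S_A$, $T_A$, $U_A$ are pairwise disjoint, and then it has probability $q$.
So if $S$ and $T$ have $t$ common neighbors, then
\begin{equation}\label{eq_key}
\Pr(S_A<T_A\text{ and $S$ is a leader})\geq p-tq.
\end{equation}

By Lemma~\ref{le_degree} and~\eqref{eq_ratio}, every member that has a neighbor is thus a leader with probability at least $(1-\varepsilon_k)p$, where $\varepsilon_k:=2k^2(2/3)^k\to0$.
The expected number of leaders is at most $k$ by Lemma~\ref{le_leader}. Hence, once $\varepsilon_k<1$, at most $k/((1-\varepsilon_k)p)$ members have a neighbor.
The other members are pairwise disjoint in $B$, so for every $n$
$$|\cS|\leq\triv+\frac{k}{1-\varepsilon_k}\binom{2k}{k}.$$
This completes the proof of Theorem~\ref{th_main}. \qed

\section{The exact value of $c(k)$}\label{sec_exact}

\subsection{Proof of Theorem~\ref{th_exact}}
For the lower bound let $k\geq2$ and $n=mk^2$, where $m=\frac12\binom{2k}{k}$.
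In the construction of Section~\ref{ss_lower} we can now stack the rows into $m$ squares, one for each partition $\{H_i,G_i\}$, with no row left over.
There are $n/k$ rows and $mk$ columns, so
\begin{equation}\label{eq_full}
c(k)\geq\frac k2\binom{2k}{k}\qquad\text{for all }k\geq2.
\end{equation}

For the upper bound let $k\geq29$. Then $4k^3(2/3)^k\leq1$, so $4k^2q\leq p/k$ by~\eqref{eq_ratio}.
We continue the argument of Section~\ref{ss_upper}, now taking into account that members with neighbors also use up points of $B$.
Let $w(S)$ be the largest size of a subfamily of $\cS$ that contains $S$ and is pairwise disjoint in $A$. By Lemma~\ref{le_degree}, $1\leq w(S)\leq2k$.
If $\deg(b)$ denotes the number of members containing $b$, then $\deg(b)\leq w(S)$ for all $b\in S_B$. Therefore
\begin{equation}\label{eq_space}
\sum_{S\in\cS}\frac{k}{w(S)}\leq\sum_{S\in\cS}\sum_{b\in S_B}\frac1{\deg(b)}\leq n.
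\end{equation}

We claim that
\begin{equation}\label{eq_weight}
\Pr(S\text{ is a leader})\geq 2p\left(1-\frac1{w(S)}\right).
\end{equation}
This is trivial if $w(S)=1$.
If $w(S)=2$, then $S$ has a neighbor, and~\eqref{eq_key} applies with $t=0$.
If $w(S)\geq3$, choose $T,T'\in\cS$ with $S_A$, $T_A$, $T'_A$ pairwise disjoint. Apply~\eqref{eq_key} to $T$ and to $T'$, both times with $t\leq 2k^2-1$.
The two events occur together only if $S_A<T_A\cup T'_A$, which has probability $q$. So $S$ is a leader with probability at least
$$2\bigl(p-(2k^2-1)q\bigr)-q\geq 2p-4k^2q\geq2p\left(1-\frac1{2k}\right),$$
and~\eqref{eq_weight} follows from $w(S)\leq 2k$.

Combining~\eqref{eq_space}, \eqref{eq_weight} and Lemma~\ref{le_leader}, we obtain
$$|\cS|=\sum_{S\in\cS}\frac1{w(S)}+\sum_{S\in\cS}\left(1-\frac1{w(S)}\right)\leq\frac nk+\frac{k}{2p}=\frac nk+\frac k2\binom{2k}{k}.$$
Since $|\cS|$ and $\frac k2\binom{2k}{k}$ are integers, we may replace $n/k$ by $\lfloor n/k\rfloor$. \qed

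\subsection{Remarks}
The method also shows that $c(k)$ is finite for every $k$. All members satisfying (i) are neighbors of the set $Z$ in Lemma~\ref{le_leader}, and a member that has a neighbor satisfies (i) with probability at least $p$. Hence $c(k)\leq2k^2\binom{2k}{k}$.
Given Lemma~\ref{le_degree}, this also follows from the bound of Scott and Wilmer~\cite{SW} for almost intersecting multihypergraphs.
For small $k$ the explicit estimates in~\cite{FIS} are better.

F\"uredi, Imolay, and Schweitzer conjecture that~\eqref{eq_lower} is an equality when $n$ is large in terms of $k$. We do not settle this, but for $k\geq29$ Theorem~\ref{th_exact} shows that the error is at most $k$.
By~\eqref{eq_full}, the assumption that $n$ is large cannot be dropped. For instance, $f_2(12,2)\geq 6+6$, whereas $f_2(n,2)=\lfloor n/2\rfloor+4$ for all large $n$ by~\cite{IKS}.

\end{document}
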